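\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage,enumitem,microtype,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dK}{d_{\mathrm{Kol}}}

\title{Pareto points beyond independence:\\
A Berry--Esseen theorem for all log-concave laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the number of Pareto points among $n$ independent random vectors in $\R^d$ with an arbitrary log-concave density, and let $V_n=\min\{\E K_n,n-\E K_n\}$. We prove that, up to factors $C^{d}$ with an absolute constant $C$, the variance of $K_n$ is $V_n$ and its Kolmogorov distance to the normal law is $V_n^{-1/2}$, as soon as $V_n\ge C^d$. The result extends to all densities comparable to a log-concave one. In fixed dimension, it gives a necessary and sufficient condition for the central limit theorem, with the exact rate. In growing dimension, it confines non-Gaussian fluctuations to the range $\log V_n=O(d)$. The stable limits recently found for the cube show that the exponential dependence on $d$ cannot be avoided.

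The proof rests on a normal approximation bound valid for every partial order, and on a Hardy inequality for averages over orthants which holds for every log-concave measure.
\end{abstract}

\section{Introduction}

Among finitely many vectors in $\R^d$, those with no other vector coordinatewise below them are called Pareto points. They are the efficient alternatives in a problem with $d$ criteria, and the output of a skyline query in a database. In such applications the criteria are seldom independent, and the standard skyline benchmarks include correlated and anticorrelated data~\cite{BKS}.

Let $K_n$ be the number of Pareto points in a sample of size $n$, and let $N_n=n-K_n$. For independent continuous coordinates and $d\sim\beta\log n$, Bhattacharjee, Ilienko, Jin and Molchanov~\cite{BIJM} recently determined the limit laws of $N_n$. As $\beta$ increases, these are Gaussian, stable, Gaussian again, and finally Poisson. Their analysis uses the product structure throughout. It is natural to ask how much of the theory survives when the coordinates are dependent, and whether there is a general reason for the stable laws to appear only at logarithmic dimension.

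We answer both questions for log-concave laws. This class contains all nondegenerate Gaussian vectors, the Dirichlet laws with parameters at least one, and the uniform law on every convex body. Our main result is that a single number,
\[
 V_n=\min\{\E K_n,\E N_n\},
\]
governs the fluctuations. Up to factors $C^{d}$, the variance of $K_n$ is $V_n$ and its distance to the normal law is $V_n^{-1/2}$, provided that $V_n\ge C^d$. The constant $C$ depends neither on the law nor on $n$ and $d$. The density may also be multiplied by any measurable function bounded away from zero and infinity. Thus, in fixed dimension, $K_n$ is asymptotically normal if and only if $V_n\to\infty$. In growing dimension, Gaussianity can fail only if the expected number of Pareto points or of non-Pareto points is at most exponential in $d$.

The distribution of $K_n$ was first studied by Barndorff-Nielsen and Sobel~\cite{BNS}. For the cube in fixed dimension, the variance was found in~\cite{BCHL} and asymptotic normality in~\cite{Bar,BDHT}. The rate in~\cite{BDHT} is $(\log n)^{-(d-1)/4}$ up to iterated logarithms. The rate $(\log n)^{-(d-1)/2}$ was obtained for Poisson samples by Bhattacharjee and Molchanov~\cite{BM}. In growing dimension, Ilienko and Jin~\cite{IJ} described the threshold at which non-Pareto points disappear.

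For dependent coordinates, the limit theorems known to us require a specific shape of the Pareto boundary. Convex polygons and other planar regions were treated by Bai, Hwang, Liang and Tsai~\cite{BHLT} and by Barbour and Xia~\cite{BX}. In higher fixed dimension, stabilization methods apply when the boundary is smooth and its normals stay away from the coordinate hyperplanes; see Schreiber and Yukich~\cite{SY} and Lachi\`eze-Rey, Schulte and Yukich~\cite{LSY}. Those regions need not be convex, so neither their class nor ours contains the other. The closest relatives of our theorem concern convex hulls: the central limit theorem of Pardon~\cite{Par} for random polygons in an arbitrary planar convex set, and its quantitative version by Th\"ale~\cite{Tha}.

A general log-concave law has no scaling limit near its Pareto boundary and no useful metric in which the Pareto property is local. We therefore work directly with the order. Stein's method reduces the problem, for any partial order, to moments of the expected number of nearly minimal points above a given point. These moments are controlled by the operator that averages a function over the lower orthant of a point. We show that this operator is bounded on $L^q(\mu)$ for every log-concave $\mu$, with a norm exponential in $d$. This inequality appears to be new. The lower bound for the variance needs a separate geometric argument: a lower orthant in which almost all pairs of points are comparable must carry most of the mass of a half-space, and so there are few such orthants.

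Section~\ref{sec:main} contains the statements. The bound for general partial orders is proved in Section~\ref{sec:stein} and the Hardy inequality in Section~\ref{sec:hardy}. Section~\ref{sec:levels} derives the moment estimates, and Section~\ref{sec:forks} counts incomparable pairs. The variance is bounded from below in Section~\ref{sec:variance}, which completes the proof of the main theorem. Section~\ref{sec:poisson} transfers the results to Poisson samples and to other cones.

\section{The model and main results}\label{sec:main}

Let $X_1,\ldots,X_n$, $n\ge2$, be independent random vectors in $\R^d$ with law $\mu$. We write $x\le y$ for the coordinatewise order, and $x\prec y$ if in addition $x\ne y$. Put
\[
 K_n=\sum_{i=1}^n\one\{X_j\not\prec X_i\text{ for all }j\},\qquad
 N_n=n-K_n,\qquad V_n=\min\{\E K_n,\E N_n\}.
\]
For a random variable $Y$ with positive finite variance, let
\[
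 \dK(Y)=\sup_{z\in\R}\Bigl|\P\Bigl\{\frac{Y-\E Y}{\sqrt{\Var Y}}\le z\Bigr\}-\Phi(z)\Bigr|,
\]
where $\Phi$ is the standard normal distribution function. Bounds on $\dK(Y)$ are asserted only when $\Var Y>0$. Given $B\ge1$, we call $\mu$ \emph{$B$-log-concave} if
\[
 B^{-1}\mu_0\le\mu\le B\mu_0
\]
for some probability measure $\mu_0$ with a log-concave density.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge1$, $n\ge2$ and every $B$-log-concave law on $\R^d$, with $\Lambda=(2^dB)^C$,
\begin{equation}\label{eq:var}
 \Lambda^{-1}V_n-1\le\Var K_n\le\Lambda V_n
\end{equation}
and
\begin{equation}\label{eq:BE}
 \frac{1}{\Lambda\sqrt{1+V_n}}\le\dK(K_n)\le\frac{\Lambda}{\sqrt{V_n}}.
\end{equation}
\end{theorem}

Since $K_n$ is invariant under strictly increasing transformations of the coordinates, it suffices that the hypothesis holds after such a transformation. In fixed dimension, the theorem gives a complete criterion.

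\begin{corollary}\label{cor:fixed}
Fix $d$ and $B$, and let the $B$-log-concave law depend on $n$ in any way. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_n\to\infty$;
\item $\Var K_n\to\infty$;
\item some affine normalization of $K_n$ converges in distribution to $N(0,1)$.
\end{enumerate}
In this case, $\Var K_n\asymp V_n$ and $\dK(K_n)\asymp V_n^{-1/2}$. If the law does not depend on $n$, then $V_n=\E K_n$ for all large $n$.
\end{corollary}

In growing dimension, the following consequence covers, for instance, Gibbs measures on the cube with bounded local interactions.

\begin{corollary}\label{cor:growing}
For each $\kappa\ge0$ there is $C_\kappa$ such that, for all $d,n\ge2$ and every law on $[0,1]^d$ with density between $e^{-\kappa d}$ and $e^{\kappa d}$,
\[
 \dK(K_n)\le\Bigl(\frac{C_\kappa d}{\log n}\Bigr)^{(d-1)/2}.
\]
In particular, $K_n$ is asymptotically normal, uniformly over these laws and over $2\le d\le\log n/(2C_\kappa)$.
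\end{corollary}

Thus a Gaussian phase extending to logarithmic dimension is present for all these dependent models. The range includes $d=o(\log n)$, which is excluded from the fixed-size results of~\cite{BIJM}.

\begin{remark}
The factor $\Lambda$ in the upper bound of \eqref{eq:BE} cannot be replaced by $e^{o(d)}$, even for the cube. If $d\sim2.4\log n$, then $V_n=n^{2-2.4\log2+o(1)}\ge e^{0.14d}$ for large $n$, while $N_n$ has a non-Gaussian stable limit \cite[Section~10]{BIJM}. We do not optimize $C$, and we do not classify the limits that occur when $\log V_n=O(d)$.

Some hypothesis on the law is also needed. Spread mass $1/n$ uniformly over $[0,1]^2$ and the rest over the segment from $(1,2)$ to $(2,1)$. Then $V_n\asymp n$, but $K_n/n$ has a Bernoulli limit.
\end{remark}

We next state the two main ingredients. The first holds on any probability space $(\mathbb X,\mu)$ with a measurable strict partial order $\prec$, with $K_n$, $N_n$ and $V_n$ defined as above. Throughout the paper,
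\[
 \nu=n\mu,\qquad F(x)=\mu\{z:z\prec x\},\qquad L=nF,\qquad
 D(x)=\int_{y\succ x}e^{-L(y)/24}\,\nu(\mathrm dy).
\]
By Fubini's theorem,
\begin{equation}\label{eq:intD}
 \int D\dd\nu=\int Le^{-L/24}\dd\nu.
\end{equation}

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that, for every partially ordered probability space and every $n\ge2$, with $I_n=V_n+\int(D+D^6)\dd\nu$,
\[
 \Var K_n\le CI_n,\qquad \dK(K_n)\le\frac{C\sqrt{I_n}}{\Var K_n}.
\]
\end{theorem}

The second ingredient concerns the averaging operator
\[
 H\varphi(y)=\frac1{F(y)}\int_{x\le y}\varphi(x)\,\mu(\mathrm dx).
\]
If $\mu$ has a density on $\R^d$, then $F>0$ almost everywhere with respect to $\mu$, by the Lebesgue density theorem.

\begin{theorem}\label{thm:hardy}
Let $\mu$ have a log-concave density on $\R^d$, and let $p,q\in(1,\infty)$ satisfy $1/p+1/q=1$. Then
\[
 \|H\varphi\|_{L^q(\mu)}\le(48p^3)^d\,\|\varphi\|_{L^q(\mu)}.
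\]
\end{theorem}

For product measures this is the classical iterated Hardy inequality, whose best constant is $p^d$.

In the proofs, $c$ and $C$ denote positive absolute constants and $\Lambda$ denotes a quantity of the form $(2^dB)^C$. All of them may change between occurrences. We drop the subscript $n$ and write $\sigma^2=\Var K$.

\section{Normal approximation for arbitrary partial orders}\label{sec:stein}

In this section we prove Theorem~\ref{thm:order}. Let $X'$, $X''$ and $\widetilde X$ be independent copies of the sample $X=(X_1,\ldots,X_n)$. Put
\[
 \Delta_k=K(X)-K(X_1,\ldots,X_{k-1},X_k',X_{k+1},\ldots,X_n),
\]
and define $\widetilde\Delta_k$ in the same way with $X_i$ replaced by $\widetilde X_i$ for all $i>k$. Writing $\widetilde\E$ for integration over $\widetilde X$, set
\[
 Y_k=\widetilde\E\widetilde\Delta_k=\E[\Delta_k\mid X_1,\ldots,X_k,X_k'],\qquad
 T=\sum_kY_k\Delta_k,\qquad T^*=\sum_k|Y_k|\Delta_k.
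\]
The next lemma combines Chatterjee's approach to Stein's method~\cite{Cha} with the monotonicity argument of Shao and Zhang~\cite{SZ,SZ2}. We include its short proof.

\begin{lemma}\label{lem:stein}
$\dK(K)\le2\sigma^{-2}\bigl(\sqrt{\Var T}+\sqrt{\Var T^*}\bigr)$.
\end{lemma}

\begin{proof}
Let $W=(K-\E K)/\sigma$ and $W_k=W-\Delta_k/\sigma$. Averaging $Y_k$ over $X_k'$ gives the $k$-th increment of the Doob martingale of $K$. Exchanging $X_k$ and $X_k'$ changes the signs of $Y_k$ and $\Delta_k$ and exchanges $W$ and $W_k$. Hence, for every function $f$,
\[
 \E Wf(W)=\frac1{2\sigma}\sum_k\E\,Y_k\bigl(f(W)-f(W_k)\bigr).
\]
In particular, $\E T=2\sigma^2$. The same symmetry gives $\E T^*=0$.

Let $f$ be the bounded solution of $f'(w)-wf(w)=\one\{w\le z\}-\Phi(z)$. Then $|f'|\le1$, and $wf(w)$ is increasing and bounded by $1$ in absolute value \cite[Lemma~2.3]{CGS}. The function $\chi(w)=wf(w)+\one\{w>z\}$ is increasing, $|\chi|\le2$, and $|f'(v)-f'(w)|\le|\chi(v)-\chi(w)|$. Therefore
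\[
 \bigl|f(W)-f(W_k)-\sigma^{-1}\Delta_kf'(W)\bigr|\le\sigma^{-1}\Delta_k\bigl(\chi(W)-\chi(W_k)\bigr).
\]
By symmetry again, $\sum_k\E|Y_k|\Delta_k(\chi(W)-\chi(W_k))=2\E T^*\chi(W)$. Thus
\[
 |\P\{W\le z\}-\Phi(z)|\le\E\Bigl|1-\frac T{2\sigma^2}\Bigr|+\frac{2\E|T^*|}{\sigma^2}.\qedhere
\]
\end{proof}

All differences of $K$ will be controlled by one random graph. The $4n$ points of $X,X',X'',\widetilde X$ form the \emph{pool}, and the four points with index $k$ are the \emph{copies} of $k$. Let $h=\lfloor n/2\rfloor$. Call a pool point $y$ \emph{exposed} if at most two of $X_1,\ldots,X_h$ lie below $y$, or at most two of $\widetilde X_{h+1},\ldots,\widetilde X_n$ lie below $y$. Join two distinct indices if a copy of one lies below an exposed copy of the other. Let $A$ be the adjacency matrix of this graph and $g_k$ the degree of $k$.

\begin{lemma}\label{lem:degree}
$\E\sum_kg_k^6\le C\int(D+D^6)\dd\nu$.
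\end{lemma}

\begin{proof}
Condition on at most seven pool points, and let $y$ be one of them. Each of the two half-samples has at least $h-7$ points left. By Markov's inequality applied to $2^{-Z}$, where $Z$ is the number of these points below $y$, the conditional probability that $y$ is exposed is at most
\[
 8e^{-(h-7)F(y)/2}\le Ce^{-L(y)/4}.
\]
Hence, if $y_1,\ldots,y_r$, $r\le6$, are among the conditioned points, they are all exposed with probability at most $C\prod_ie^{-L(y_i)/24}$.

For a pool point $x$, let $g^+(x)$ be the number of exposed pool points above $x$. Let $g^-(x)$ be the number of pool points below $x$ if $x$ is exposed, and zero otherwise. Expanding sixth powers into sums over tuples of distinct points gives
\begin{align*}
 \E[g^+(x)^6\mid x]&\le C\sum_{r=1}^6D(x)^r,\\
 \E[g^-(x)^6\mid x]&\le C\sum_{r=1}^6L(x)^re^{-L(x)/4}\le CL(x)e^{-L(x)/24}.
\end{align*}
Since $g_k$ is at most the sum of $g^++g^-$ over the copies of $k$, the claim follows from \eqref{eq:intD}.
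\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For $j\ne k$, a superscript $(j)$ will indicate that $X_j$ is replaced by $X_j''$. Each sample occurring in $\Delta_k$, $\widetilde\Delta_k$, $\Delta_k^{(j)}$ or $\widetilde\Delta_k^{(j)}$ contains one of the two half-samples, apart possibly from the indices $j$ and $k$. So a point of such a sample is exposed if the only points below it have indices in $\{j,k\}$.

If the Pareto status of an index $l\ne k$ changes when $X_k$ is replaced by $X_k'$, it follows that $A_{kl}=1$. Thus
\begin{equation}\label{eq:first}
 |\Delta_k|,\ |\Delta_k^{(j)}|,\ |\widetilde\Delta_k|\le1+g_k.
\end{equation}
Now consider the second difference, in $j$ and $k$, of the indicator that $l$ is Pareto. For $l\in\{j,k\}$, it is at most $2$ in absolute value and vanishes unless $A_{jk}=1$. For other $l$, it is at most $1$ and vanishes unless $A_{jl}A_{lk}=1$. Hence
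\begin{equation}\label{eq:second}
 |\Delta_k-\Delta_k^{(j)}|,\ |\widetilde\Delta_k-\widetilde\Delta_k^{(j)}|\le4A_{jk}+(A^2)_{jk}.
\end{equation}
The status of $k$ itself changes with probability at most $2V/n$. By Lemma~\ref{lem:degree},
\begin{equation}\label{eq:fourth}
 \sum_k\E\Delta_k^2\le\sum_k\E\Delta_k^4\le CI.
\end{equation}
The Efron--Stein inequality now gives $\sigma^2\le CI$.

Let $S=\sum_k\xi_k$ be either $T$ or $T^*$. It is a function of the independent pairs $(X_j,X_j')$, and for $k\ne j$ the summand $\xi_k$ does not depend on $X_j'$. Let $w_m(j)$ be the number of walks of length $m$ from $j$, and note that $w_2(j)\le w_3(j)$. If the right-hand side of \eqref{eq:second} is nonzero, then $1+g_k\le2g_k$. Therefore \eqref{eq:first} and \eqref{eq:second} give
\[
 \sum_{k\ne j}|\xi_k-\xi_k^{(j)}|
 \le4\,\widetilde\E\sum_k\bigl(4A_{jk}+(A^2)_{jk}\bigr)g_k\le20\,\widetilde\E w_3(j).
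\]
Also, $\E\xi_j^2\le\E\Delta_j^4$, because $Y_j$ is a conditional expectation of $\Delta_j$. By the Efron--Stein inequality,
\[
 \Var S\le C\sum_j\E\Delta_j^4+C\,\E\sum_jw_3(j)^2.
\]
The last sum is the number of walks of length six, which is at most $\sum_kg_k^6$ (a special case of an inequality of Sidorenko~\cite{Sid}). Indeed, it is the integral of $g_{v_1}\cdots g_{v_5}$ for the simple random walk $(v_i)$ started from the stationary measure $(g_k)$, and H\"older's inequality applies. Thus $\Var S\le CI$ by \eqref{eq:fourth} and Lemma~\ref{lem:degree}, and Lemma~\ref{lem:stein} completes the proof.
\end{proof}

\section{A Hardy inequality for log-concave measures}\label{sec:hardy}

Let $\rho$ be a log-concave probability density on $\R^d$. Recall that $\rho(x)\le ae^{-b|x|}$ for some $a,b>0$, and that integrating a log-concave function over some of its variables preserves log-concavity (Pr\'ekopa's theorem~\cite{Pre}). For $S\subseteq\{1,\ldots,d\}$, let $\rho_S(x_S)$ be the integral of $\rho$ over the coordinates outside $S$, so that $\rho_\varnothing=1$.

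We first show that the mass of a box is bounded from below in terms of one of these marginals.

\begin{lemma}\label{lem:box}
For $m\in\R^d$ and $h_1,\ldots,h_d>0$,
\[
 \mu\Bigl(\prod_{i=1}^d[m_i-h_i,m_i+h_i]\Bigr)\ge2^{-d}\min_S\ \rho_S(m_S)\prod_{i\in S}h_i.
\]
\end{lemma}

\begin{proof}
Every integrable log-concave function $g$ on $\R$ satisfies
\begin{equation}\label{eq:oned}
 \int_{-h}^hg\ge\frac12\min\Bigl\{hg(0),\int_\R g\Bigr\}.
\end{equation}
This is clear if $g(h)\ge g(0)/2$ or $g(-h)\ge g(0)/2$. Otherwise, log-concavity gives $g(x+h)\le g(x)/2$ for $x\ge0$ and $g(x-h)\le g(x)/2$ for $x\le0$, so $[-h,h]$ carries at least half of the integral.

For disjoint sets of coordinates $S$ and $U$, integrate $\rho$ over $[m_i-h_i,m_i+h_i]$ for $i\in U$ and over $\R$ for $i\notin S\cup U$, with $x_S=m_S$. Let $J(S,U)$ be the result multiplied by $\prod_{i\in S}h_i$. For $i\in U$, Pr\'ekopa's theorem and \eqref{eq:oned} in the variable $x_i$ give
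\[
 J(S,U)\ge\tfrac12\min\bigl\{J(S\cup\{i\},U\setminus\{i\}),\,J(S,U\setminus\{i\})\bigr\}.
\]
Start from $J(\varnothing,\{1,\ldots,d\})$ and apply this $d$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
We may assume that $\varphi\ge0$. Fix $y$ in the interior of the support. Let $Z$ have the law $\mu$ conditioned on $\{x\le y\}$, and put $a=\E Z$ and $b=y-a$, so that all $b_i>0$.

The density $\pi_S$ of $Z_S$ is log-concave and at most $\rho_S/F(y)$. By Jensen's inequality, $\log\pi_S(a_S)\ge\E\log\pi_S(Z_S)$, which is minus the entropy of $Z_S$. Entropy is subadditive, and the nonnegative variable $y_i-Z_i$ with mean $b_i$ has entropy at most $\log(eb_i)$. Hence
\begin{equation}\label{eq:bary}
 \rho_S(a_S)\ge F(y)\prod_{i\in S}\frac1{eb_i}\qquad\text{for every }S.
\end{equation}

Let $x\le y$ lie in the interior of the support, and put
\[
 r=y-x,\qquad m=\frac x{2p}+\frac y{2q}+\frac a2,\qquad h=y-m\ge\frac{r+b}{2p}.
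\]
The box with center $m$ and half-sides $h_i$ lies below $y$. By Lemma~\ref{lem:box} and the log-concavity of the marginals, some $S$ satisfies
\[
 F(y)\ge2^{-d}\rho_S(x_S)^{1/(2p)}\rho_S(y_S)^{1/(2q)}\rho_S(a_S)^{1/2}\prod_{i\in S}\frac{r_i+b_i}{2p}.
\]
Square this inequality, insert \eqref{eq:bary}, and cancel one factor $F(y)$. Whichever $S$ occurs, we obtain
\begin{equation}\label{eq:kernel}
 \frac1{F(y)}\le4^d\sum_S(4ep^2)^{|S|}\,\rho_S(x_S)^{-1/p}\rho_S(y_S)^{-1/q}\prod_{i\in S}\frac{b_i}{(r_i+b_i)^2}.
\end{equation}

Let $\varphi_S$ be the conditional expectation of $\varphi$ under $\mu$ given the coordinates in $S$. The function $r\mapsto b_i/(r+b_i)^2$ is a decreasing probability density on $(0,\infty)$, hence a mixture of uniform densities on intervals $(0,\ell)$. Integration against it is therefore dominated, whatever the value of $b_i$, by the one-sided maximal operator
\[
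 M_ig(y)=\sup_{\ell>0}\frac1\ell\int_0^\ell g(y-re_i)\dd r.
\]
Let $M_S$ be the composition of the $M_i$, $i\in S$. Multiplying \eqref{eq:kernel} by $\varphi(x)\rho(x)$ and integrating over $\{x_S\le y_S\}$ in the term with index $S$ gives
\[
 H\varphi(y)\le4^d\sum_S(4ep^2)^{|S|}\,\rho_S(y_S)^{-1/q}\,M_S\bigl(\varphi_S\rho_S^{1/q}\bigr)(y_S).
\]
By the Hardy--Littlewood theorem~\cite{HL}, each $M_i$ has norm at most $p$ on $L^q$ of Lebesgue measure. Consequently,
\[
 \bigl\|\rho_S^{-1/q}M_S(\varphi_S\rho_S^{1/q})\bigr\|_{L^q(\mu)}
 \le\bigl\|M_S(\varphi_S\rho_S^{1/q})\bigr\|_{L^q(\R^S)}\le p^{|S|}\|\varphi\|_{L^q(\mu)}.
\]
Summing over $S$ gives the constant $4^d(1+4ep^3)^d\le(48p^3)^d$.
\end{proof}

We shall use the dual form. If $\mu$ is $B$-log-concave and $k\ge0$ is measurable, then
\begin{equation}\label{eq:dual}
 \Bigl\|\int_{y\ge\,\cdot}k(y)\,\nu(\mathrm dy)\Bigr\|_{L^p(\nu)}\le A_p\|Lk\|_{L^p(\nu)},
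 \qquad A_p=B^4(48p^3)^d.
\end{equation}
For $B=1$, the function on the left is the adjoint of $H$ applied to $Lk$. In general, replacing $\mu$ by $\mu_0$ changes each side by a factor of at most $B^2$.

\section{Level sets and moment estimates}\label{sec:levels}

From now on, $\mu$ is $B$-log-concave. Since $\E K=\int(1-F)^{n-1}\dd\nu$, we have
\begin{equation}\label{eq:means}
 \nu\{L\le1\}\le e\,\E K,\qquad \int\min\{1,L\}\dd\nu\le C\,\E N.
\end{equation}
The next lemma shows that the higher levels of $L$ are controlled by $V$ as well.

\begin{lemma}\label{lem:levels}
We have $\int_{L\le1}L\dd\nu\le CV$ and
\begin{equation}\label{eq:growth}
 \int_{L\le t}L\dd\nu\le\Lambda t^3V,\qquad t\ge1.
\end{equation}
Consequently,
\begin{equation}\label{eq:Dbound}
 \int Le^{-L/24}\dd\nu\le\Lambda V,\qquad\int(D+D^6)\dd\nu\le\Lambda V.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:means}. Put $m(t)=\nu\{L\le t\}$. If $L(y)>1$, choose $r$ such that the set $\{z\le y:z_1\le r\}$ has $\nu$-measure $1$. Every point of this set has $L\le1$. Counting pairs $z\le y$ with $L(z)\le1<L(y)\le t$, and using the Cauchy--Schwarz inequality and \eqref{eq:dual}, we get
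\[
 m(t)-m(1)\le\int_{L(z)\le1}\nu\{y\ge z:L(y)\le t\}\,\nu(\mathrm dz)\le A_2t\sqrt{m(1)m(t)}.
\]
Hence $m(t)\le4A_2^2t^2m(1)$. By \eqref{eq:means}, the left-hand side of \eqref{eq:growth} is at most $tm(t)\le\Lambda t^3\E K$, and also at most $Ct\,\E N$. This proves \eqref{eq:growth}.

Summing over the sets $\{j-1<L\le j\}$ gives the first bound in \eqref{eq:Dbound}. The second follows from \eqref{eq:intD} and from \eqref{eq:dual} with $p=6$:
\[
 \int D^6\dd\nu\le A_6^6\int\bigl(Le^{-L/24}\bigr)^6\dd\nu\le\Lambda\int Le^{-L/24}\dd\nu.\qedhere
\]
\end{proof}

\section{Incomparable pairs below a point}\label{sec:forks}

For a law concentrated on a chain, $K=1$ and there are no fluctuations. We must show that a log-concave law cannot behave like a union of many separate chains. In this section $B=1$, and $\rho$ denotes the density of $\nu$. Put
\[
 \Psi(y)=\nu^{\otimes2}\{(z,w):z\le y,\ w\le y,\ z\text{ and }w\text{ are incomparable}\}.
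\]
We use three standard facts about log-concave laws. A real log-concave variable is below its mean with probability at least $1/e$ \cite[Lemma~5.4]{LV}. If it is nonnegative, its standard deviation is at most its mean~\cite{BP}. A planar log-concave density with mean zero and identity covariance is at least an absolute constant on the centered disc of radius $1/9$ \cite[Theorem~5.14]{LV}.

\begin{lemma}\label{lem:thin}
There is an absolute constant $c_0>0$ with the following property. Suppose that $L(y)>0$ and
\begin{equation}\label{eq:thin}
 \Psi(y)\le c_02^{-d}L(y)^2.
\end{equation}
If $a$ is the barycenter of $\nu$ restricted to $\{x\le y\}$, then $\nu\{x:x_1\le a_1\}\le2L(y)$.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be independent with law $\mu$ conditioned on $\{x\le y\}$, and let $s_j$ be the standard deviation of $Z_j$. Then $y_j\ge a_j+s_j$. For $j\ge2$, put
\[
 U_j(x)=\frac{x_j-a_j}{s_j}-\frac{x_1-a_1}{s_1},
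\]
and write the correlation of $Z_1$ and $Z_j$ as $\cos\theta_j$ with $\theta_j\in(0,\pi)$. Bring the log-concave vector $(Z_1-Z_1',Z_j-Z_j')$ to identity covariance by a linear map. The event that its original coordinates have opposite signs becomes a double wedge of angle $\theta_j$. This event has probability at least $c\theta_j$, and it makes $Z$ and $Z'$ incomparable. Hence $\Var U_j(Z)\le\theta_j^2\le Cc_0^24^{-d}$. For small $c_0$, Chebyshev's inequality gives
\[
 \P\{|U_j(Z)|>1/3\text{ for some }j\}\le2^{-d}/8.
\]

Define convex sets $H_1\supseteq\cdots\supseteq H_d\supseteq G$ by
\begin{align*}
 H_j&=\{x:x_1\le a_1,\ x_i\le y_i\text{ for }2\le i\le j\},\\
 G&=\{x\in H_d:|U_j(x)|\le1/3\text{ for all }j\},
\end{align*}
and put $\epsilon_j=\nu(H_j\setminus G)$. Then $\nu(G)\ge L(y)/4$ and $\epsilon_d\le2^{-d}L(y)/8$. We claim that $\epsilon_{j-1}\le2\epsilon_j$ whenever $\epsilon_j\le L(y)/8$.

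To see this, let $m_k=\nu\{x\in H_{j-1}:|U_j(x)-2k/3|\le1/3\}$. By Pr\'ekopa's theorem, the sequence $(m_k)$ is log-concave. A point of $H_{j-1}$ with $U_j\le1$ has $x_j\le a_j+s_j\le y_j$ and so belongs to $H_j$. Hence $m_1\le\epsilon_j$, while $m_0\ge\nu(G)\ge2m_1$. It follows that $m_k\le2^{1-k}m_1$ for $k\ge1$, and
\[
 \nu(H_{j-1}\setminus H_j)\le\sum_{k\ge2}m_k\le\epsilon_j.
\]
This proves the claim. By induction, $\epsilon_1\le L(y)/8$, and so $\nu(H_1)\le2L(y)$.
\end{proof}

For a Borel set $M$, put
\[
 Q(M)=\int_M\int_{y'\le y}\Psi(y')\,\nu(\mathrm dy')\,\nu(\mathrm dy).
\]

\begin{proposition}\label{prop:forks}
Let $0<\delta\le1\le t$, let $M\subseteq\{\delta\le L\le t\}$ have positive measure, and put $U=\int_{L\le t}L\dd\nu$. For a sufficiently large absolute constant $C$,
\[
 \nu(M)\ge C^d\,t\delta^{-1}\sqrt U\qquad\text{implies}\qquad Q(M)\ge C^{-d}\delta^4\,\frac{\nu(M)^2}U.
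\]
\end{proposition}

\begin{proof}
Let $M_0$ consist of the points of $M$ that satisfy \eqref{eq:thin}. The half-spaces given by Lemma~\ref{lem:thin} for $y\in M_0$ are nested, so their union $H_*$ has measure at most $2t$. Each $y\in M_0$ has mass at least $L(y)/e$ below it in $H_*$. By \eqref{eq:dual},
\[
 \frac\delta e\,\nu(M_0)\le\int_{H_*}\nu\{y\in M:y\ge x\}\,\nu(\mathrm dx)\le\sqrt{2t}\,A_2\sqrt{tU}.
\]
Thus $M_1=M\setminus M_0$ satisfies $\nu(M_1)\ge\nu(M)/2$ if $C$ is large.

For $y$ in the interior of the support, put $\rho_*(y)=\sup_{x\le y}\rho(x)$ and $\tau(y)=\rho(y)/\rho_*(y)$. Substitute $x=(2x'+x_0)/3$, where $x_0\le y$ and $\rho(x_0)$ approaches $\rho_*(y)$. Log-concavity gives
\begin{equation}\label{eq:threehalves}
 \int_{x\le y}\rho(x)^{3/2}\dd x\ge(2/3)^d\rho_*(y)^{1/2}L(y).
\end{equation}
If $x\le y$, the midpoint $v=(x+y)/2$ satisfies $x\le v\le y$ and $\rho(v)\ge\rho(x)^{1/2}\rho(y)^{1/2}$. Using \eqref{eq:threehalves} and then changing the variable $y$ to $v$, we obtain
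\begin{equation}\label{eq:typical}
 \int_{L\le t}\tau^{-1/2}L\dd\nu
 \le(3/2)^d\iint_{x\le y,\ L(y)\le t}\rho(y)^{1/2}\rho(x)^{3/2}\dd x\dd y\le3^dU.
\end{equation}

For fixed $x\le y$, the map $z\mapsto(z+x)/2$ preserves incomparability and sends points below $y$ to points below $(x+y)/2$. Moreover, $\rho((z+x)/2)\ge\rho(z)(\rho(x)/\rho_*(y))^{1/2}$ for $z\le y$. Hence
\[
 \Psi\Bigl(\frac{x+y}2\Bigr)\ge4^{-d}\,\frac{\rho(x)}{\rho_*(y)}\,\Psi(y).
\]
Substituting $y'=(x+y)/2$ and using \eqref{eq:threehalves} once more, we find that
\[
 \int_{y'\le y}\Psi(y')\,\nu(\mathrm dy')
 \ge8^{-d}\,\Psi(y)\frac{\rho(y)^{1/2}}{\rho_*(y)}\int_{x\le y}\rho(x)^{3/2}\dd x
 \ge12^{-d}\,\Psi(y)\tau(y)^{1/2}L(y).
\]
On $M_1$ we have $\Psi\ge c_02^{-d}\delta^2$. Finally, by the Cauchy--Schwarz inequality and \eqref{eq:typical},
\[
 Q(M)\ge c_024^{-d}\delta^2\int_{M_1}\tau^{1/2}L\dd\nu
 \ge c_024^{-d}\delta^2\,\frac{\delta^2\nu(M_1)^2}{3^dU}.\qedhere
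\]
\end{proof}

\section{The variance and the proof of the main theorem}\label{sec:variance}

We return to general $B$. The lower bound for the variance uses the first two terms of the Hoeffding decomposition of $K$.

\begin{proposition}\label{prop:lower}
There is $\Lambda_0=(2^dB)^C$ such that $V\ge\Lambda_0$ implies $\sigma^2\ge V/\Lambda_0$.
\end{proposition}

\begin{proof}
Since $n\ge2V$, we may assume that $n\ge6$. Write $u_m=(1-F)^m$, so that $u_{n-3}\le e^{-L/2}$. The expected effect on $K$ of inserting one point $z$ into a sample of size $n-1$ is
\[
 \phi(z)=u_{n-1}(z)-f(z),\qquad f(z)=(n-1)\int_{y\succ z}u_{n-2}\dd\mu.
\]
The expected second difference for inserting $z$ and $w$ into a sample of size $n-2$ is
\[
 \psi(z,w)=(n-2)\int_{y\succ z,\ y\succ w}u_{n-3}\dd\mu-\one\{z\prec w\}u_{n-2}(w)-\one\{w\prec z\}u_{n-2}(z).
\]
The first two Hoeffding kernels of $K$ are the centered versions of $\phi$ and $\psi$. By orthogonality,
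\begin{equation}\label{eq:H1}
 \sigma^2\ge n\Var\phi(X_1)
\end{equation}
and
\[
 \sigma^2\ge\binom n2\Bigl(\E\psi(X_1,X_2)^2-2\,\E\bigl(\E[\psi(X_1,X_2)\mid X_2]\bigr)^2\Bigr).
\]
We have $\int|\psi(z,w)|\,\nu(\mathrm dz)\le L(w)e^{-L(w)/2}+CD(w)$. By \eqref{eq:Dbound}, the negative term in the last display contributes at most $\Lambda V/n\le\Lambda$. Thus
\begin{equation}\label{eq:H2}
 \sigma^2\ge\frac14\iint\psi^2\dd\nu\dd\nu-\Lambda.
\end{equation}
Put
\[
 v=(n-1)Fu_{n-2},\qquad \Theta_1=\int v\dd\nu=\int f\dd\nu,\qquad\Theta_2=\int L^2e^{-L/2}\dd\nu.
\]
We distinguish three cases.

\smallskip
\emph{Case 1: $\Theta_1\le V/16$.} Write $u=u_{n-1}$. Since $1-u\le(n-1)F$ and $u\le u_{n-2}$, we have $u\le4v$ where $u<3/4$, and $1-u\le4v$ where $u>1/4$. Also, $\nu\{f>1/4\}\le4\Theta_1$. Hence
\begin{align*}
 \nu\{\phi\ge1/2\}&\ge\nu\{u\ge3/4\}-4\Theta_1\ge\E K-8\Theta_1\ge\E K/2,\\
 \nu\{\phi\le1/4\}&\ge\nu\{u\le1/4\}\ge\E N-4\Theta_1\ge\E N/2.
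\end{align*}
By \eqref{eq:H1}, $\sigma^2\ge\E K\,\E N/(64n)\ge V/128$.

\smallskip
\emph{Case 2: $\Theta_1>V/16$ and $\Theta_2\le V/96$.} If $z\prec w$, then $\psi(z,w)=f_2(w)-u_{n-2}(w)$, where $f_2(w)=(n-2)\int_{y\succ w}u_{n-3}\dd\mu$. Since $1-u_{n-2}\le L$,
\[
 (f_2-u_{n-2})^2\ge u_{n-2}-Lu_{n-2}-2f_2.
\]
By Fubini's theorem and the monotonicity of $L$, we have $\int Lf_2\dd\nu\le\Theta_2$. Therefore
\[
 \iint_{z\prec w}\psi^2\dd\nu\dd\nu=\int L(f_2-u_{n-2})^2\dd\nu\ge\Theta_1-3\Theta_2\ge V/32,
\]
and \eqref{eq:H2} gives $\sigma^2\ge V/128-\Lambda$.

\smallskip
\emph{Case 3: $\Theta_2>V/96$.} By Lemma~\ref{lem:levels}, the contribution of $\{L<\delta\}$ to $\Theta_2$ is at most $C\delta V$, and that of $\{L>t\}$ is at most $\Lambda e^{-t/4}V$. Choose an absolute constant $\delta\le1$ and $t=C(d+\log B)$ so that both are at most $V/300$. Since $L^2e^{-L/2}$ is bounded, the set $M=\{\delta\le L\le t\}$ satisfies $\nu(M)\ge cV$.

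We may assume that $\Lambda_0\ge t$. Then $F\le1/2$, and hence $u_{n-3}\ge e^{-2t}$, on $\{L\le t\}$. For incomparable $z$ and $w$, it follows that
\[
 \psi(z,w)\ge\tfrac12e^{-2t}\,\nu\{y:y\succ z,\ y\succ w,\ L(y)\le t\}.
\]
Square this bound, write the square as an integral over pairs $(y,y')$, and keep only those with $y\in M$ and $y'\le y$. With $Q$ defined from $\nu$ as in Section~\ref{sec:forks}, this gives
\[
 \iint\psi^2\dd\nu\dd\nu\ge\tfrac14e^{-4t}Q(M)\ge\Lambda^{-1}Q_0(M).
\]
Here and below, a subscript $0$ refers to the log-concave measure $\nu_0=n\mu_0$. We have $M\subseteq\{\delta/B\le L_0\le Bt\}$ and $\nu_0(M)\ge cV/B$. By \eqref{eq:growth},
\[
 U_0=\int_{L_0\le Bt}L_0\dd\nu_0\le B^2\int_{L\le B^2t}L\dd\nu\le\Lambda V.
\]
For large $\Lambda_0$, Proposition~\ref{prop:forks} therefore applies to $\nu_0$ with parameters $\delta/B$ and $Bt$, and yields $Q_0(M)\ge V/\Lambda$. By \eqref{eq:H2}, $\sigma^2\ge V/\Lambda-\Lambda$.

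\smallskip
None of the constants $\Lambda$ above depends on $\Lambda_0$, so the claim follows by taking $\Lambda_0$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Dbound}, $I\le\Lambda V$. Theorem~\ref{thm:order} and Proposition~\ref{prop:lower} then give \eqref{eq:var}. If $V\ge\Lambda_0$, they also give
\[
 \dK(K)\le\frac{C\sqrt{\Lambda V}}{V/\Lambda_0},
\]
and otherwise $\dK(K)\le1\le\sqrt{\Lambda_0/V}$. This proves the upper bound in \eqref{eq:BE}.

Since $K$ is integer-valued, Chebyshev's inequality shows that it has an atom of mass at least $3/(16\sigma+4)$. The distance $\dK(K)$ is at least half of this mass, and $\sigma^2\le\Lambda V$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:fixed} and~\ref{cor:growing}]
Theorem~\ref{thm:main} shows that (i) and (ii) are equivalent and imply (iii), and it gives the rates. If the variance is bounded along a subsequence, then $K_n$ has atoms bounded away from zero along it, which rules out (iii). For a fixed law, $\E K_n/n=\int(1-F)^{n-1}\dd\mu\to0$, since $F>0$ almost everywhere.

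For Corollary~\ref{cor:growing}, take $B=e^{\kappa d}$. We may assume that $\log n\ge(\kappa+2)d$, since otherwise the bound is trivial for large $C_\kappa$. The ratio of $F(x)$ to $\prod_ix_i$ lies in $[B^{-1},B]$, and $\Gamma=-\sum_i\log x_i$ has the $\operatorname{Gamma}(d,1)$ law under the uniform measure. By \eqref{eq:means},
\begin{align*}
 \E K&\ge\frac{cn}B\,\P\{\Gamma\ge\log(nB)\}\ge\frac c{B^2}\,\frac{(\log n)^{d-1}}{(d-1)!},\\
 \E N&\ge\frac{cn}B\,\P\{\Gamma\le\log(n/B)\}\ge\frac{cn}{2B}.
\end{align*}
As $(\log n)^{d-1}/(d-1)!\le n$, we get $V\ge cB^{-2}(\log n/d)^{d-1}$. It remains to apply \eqref{eq:BE} and use $d\le2(d-1)$.
\end{proof}

\section{The Poisson model and polyhedral orders}\label{sec:poisson}

Because the estimates are uniform, they pass to limits. We first apply this to Poisson samples. For the cube, the lower variance bound below is contained in \cite[Proposition~3.2]{BIJM}.

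\begin{corollary}
Let $\mu$ be $B$-log-concave and $s>0$. The number $N^{\rm P}$ of non-Pareto points in a Poisson process $\eta$ with intensity measure $s\mu$ satisfies, with $\Lambda=(2^dB)^C$,
\[
 \E N^{\rm P}\le\Var N^{\rm P}\le\Lambda\,\E N^{\rm P},\qquad
 \dK(N^{\rm P})\le\frac\Lambda{\sqrt{\E N^{\rm P}}}.
\]
\end{corollary}

\begin{proof}
Put $\nu=s\mu$ and $L=sF$, so that $\E N^{\rm P}=\int(1-e^{-L})\dd\nu$. By the Mecke formula,
\[
 \E N^{\rm P}(N^{\rm P}-1)\ge\iint\P\{\eta\text{ has a point below }x\text{ and a point below }y\}\,\nu(\mathrm dx)\,\nu(\mathrm dy).
\]
The integrand is at least $(1-e^{-L(x)})(1-e^{-L(y)})$, which gives the lower bound for the variance.

Add to $\R^d$ an element $\partial$ that is comparable to nothing. For $n>s$, apply Theorem~\ref{thm:order} to the law $(s/n)\mu+(1-s/n)\delta_\partial$. The functions $L$ and $D$ vanish at $\partial$ and do not depend on $n$. By \eqref{eq:intD} and \eqref{eq:dual},
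\[
 I_n\le\E N_n+\Lambda\int Le^{-L/24}\dd\nu\le\E N_n+\Lambda\,\E N^{\rm P}.
\]
The number of sample points in $\R^d$ is binomial with parameters $n$ and $s/n$. Hence $N_n$ converges to $N^{\rm P}$ in total variation and with its first two moments. Letting $n\to\infty$ proves the remaining bounds.
\end{proof}

Finally, the orthant can be replaced by any pointed polyhedral cone.

\begin{corollary}
Let $v_1,\ldots,v_m$ be nonzero vectors spanning $\R^d$, and write $x\prec y$ if $x\ne y$ and $\langle v_j,x\rangle\le\langle v_j,y\rangle$ for all $j$. For every $B$-log-concave law, Theorem~\ref{thm:main} holds for this order with $\Lambda=(2^mB)^C$.
\end{corollary}

\begin{proof}
Let $G_i$ be independent standard Gaussian vectors in $\R^m$. For $\varepsilon>0$, the vectors $(\langle v_j,X_i\rangle)_{j\le m}+\varepsilon G_i$ have a $B$-log-concave law on $\R^m$, so Theorem~\ref{thm:main} applies to them. Almost surely, there are no ties among $\langle v_j,X_1\rangle,\ldots,\langle v_j,X_n\rangle$ for any $j$. The Pareto count of the perturbed vectors therefore converges almost surely to $K_n$ as $\varepsilon\downarrow0$. All these counts take values in $\{1,\ldots,n\}$, so \eqref{eq:var} and \eqref{eq:BE} pass to the limit.
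\end{proof}

\end{document}
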